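# The most crowded site of a planar critical branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_n$ be the largest number of particles at one site in generation $n$ of a critical branching random walk on $\mathbb Z^2$, conditioned to survive to that generation. For offspring laws with an exponential moment, the order of $V_n$ was known only to lie between $\log n$ and $(\log n)^2$. We prove that
$$V_n=\kappa\log n\,\Big(\log n-\big(2-2\log\tfrac43\big)\log\log n+O_{\mathbb P}(1)\Big)$$
with an explicit $\kappa$, and that the $O_{\mathbb P}(1)$ term does not concentrate.

## 1. Introduction

In each generation, every particle is replaced by a random number $\nu$ of children, and each child makes an independent jump with law $p$. We assume that:

- $\mathbb E\nu=1$, $\operatorname{Var}\nu=\sigma^2>0$, and $\mathbb Ee^{c\nu}<\infty$ for some $c>0$;
- $p$ is symmetric, $p(0)>0$, and the support of $p$ is finite and generates $\mathbb Z^2$.

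Start from one particle at the origin. Let $Z_n(x)$ be the number of particles at $x$ in generation $n$, and let $|Z_n|$ be the total. Put $G_n=\{|Z_n|>0\}$ and $V_n=\max_xZ_n(x)$. With $p_t$ the $t$-step transition probability, set
$$A=\lim_{t\to\infty} t\,p_t(0),\qquad \kappa=\frac{\sigma^2A}{4},\qquad b=2\log\frac43,$$
$$v_n=\kappa\log n\,\big(\log n-(2-b)\log\log n\big).$$

**Theorem.** *Under $\mathbb P(\,\cdot\mid G_n)$, the sequence $(V_n-v_n)/\log n$ is tight. Moreover, for every $R$,*
$$\liminf_{n\to\infty}\mathbb P(V_n\ge v_n+R\log n\mid G_n)>0,$$
*so every subsequential limit is nondegenerate.*

In particular, $V_n/(\log n)^2\to\kappa$ in conditional probability. When $p$ is uniform on the origin and its four neighbours, $\kappa=5\sigma^2/(16\pi)$.

### Previous results

For that jump law, Lalley and Zheng [8] proved that $c\log n\le V_n\le C(\log n)^2$ with conditional probability tending to one. Bai, Chen and Lin [1] recently found the asymptotics of $\mathbb P(Z_n(x)>0)$ and the limit laws, on the scale $\kappa\log n$, of the occupation of a given site and of a typical site. Their paper, of September 2026, records that for $V_n$ only the bounds of [8] are known. Thus the order of $V_n$, the leading constant, the second term and the tightness are all new.

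The analogous first-order result for a single planar random walk is the Erdős–Taylor conjecture, proved by Dembo, Peres, Rosen and Zeitouni [5]. Rosen [12] proved tightness for Brownian thick points. Berestycki, Hutchcroft and Jego [2] found the first-order maximal thickness of the range of four-dimensional critical branching Brownian motion, and they observed a double-logarithmic shift in the associated Laplace transform.

### Method

Our change of measure resembles the one that Liu, Ren, Song and Sun [10], following Lyons, Pemantle and Peres [11], use for the survival probability of subcritical superprocesses. There one changes the measure by a martingale that makes the rare event typical, indexes time backwards from the observation time, and recovers the probability from the reciprocal of the density.

Their martingale is linear in the population. Here a linear bias produces only order $\log n$ particles at a site, so we bias by an exponential of $Z_n(x)$, tuned just below the point where its expectation blows up. The recursion for this exponential moment appears in [8]. In Section 2 we follow its mass through the scales, in the spirit of [4], to the order that produces $b$.

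The coefficient $2$ comes from a barrier, as in Bramson [3]. We obtain the barrier estimates from two explicit Lyapunov functions. A Sobolev inequality then controls all sites at once.

### Notation

Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the offspring and jump laws unless indicated otherwise. Write $\Sigma f=\sum_xf(x)$ and $Pf=p*f$. The symbol $\nabla f$ denotes any difference $f(\cdot+e)-f$ with $|e|=1$.

We use the classical theorems of Kolmogorov and Yaglom: $n\mathbb P(G_n)\to2/\sigma^2$, and given $G_n$, $|Z_n|/n$ converges in law to an exponential variable.

## 2. A nonlinear heat recursion

Let $\bar p_t$ be the centred Gaussian density with the covariance of $p_t$, so that $\bar p_t(0)=A/t$. We use the standard bounds ([6, Theorem 5.1], [9, Section 2.1])
$$p_t(x)+\sqrt t\,|\nabla p_t(x)|\le Ct^{-1}e^{-c|x|^2/t},\qquad |p_t-\bar p_t|\le Ct^{-2}.\tag{1}$$
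For $1\le r\le t$ define
$$q_t(x)=t^{-1}e^{-|x|/\sqrt t},\qquad T_{r,t}f=P^{t-r}f-(\Sigma f)p_t .$$

**Lemma 1.** *If $|f|\le q_r$, then*
$$|P^{t-r}f|\le Cq_t,\qquad |\nabla P^{t-r}f|\le \frac{Cq_t}{\sqrt{t-r+1}},\qquad |T_{r,t}f|\le C\sqrt{r/t}\;q_t .$$

*Proof.* Insert $e^{|x|/\sqrt t}\le e^{|x-z|/\sqrt t}e^{|z|/\sqrt t}$ in the convolution. If $r\ge t/4$, bound the weighted kernel in $\ell^1$ and the weighted $f$ in $\ell^\infty$. Otherwise do the opposite. This gives the first two bounds, and also the third when $r\ge t/4$.

For $r<t/4$, (1) gives
$$|p_{t-r}(x-z)-p_{t-r}(x)|\le C|z|t^{-1/2}e^{|z|/\sqrt t}q_t(x).$$
Hence $|P^{t-r}f-(\Sigma f)p_{t-r}|\le C\sqrt{r/t}\,q_t$. Apply this to $f$ and to $p_r$. ∎

Let $F(u)=\mathbb E(1+u)^\nu-1$. Near zero, $F(u)\ge u$ and $F(u)=u+\frac{\sigma^2}2u^2+O(|u|^3)$. Put
$$\Psi(y)=y-b\log y.$$

**Lemma 2.** *For each $B\ge1$ there are $m_*,C_B>0$ with the following property. Let $s\ge1$, and let $u_s:\mathbb Z^2\to\mathbb R$ satisfy $m_s:=\Sigma u_s\in(0,m_*]$ and $|u_s|\le Bm_sq_s$. For $t>s$ define $u_t=F(Pu_{t-1})$ and $m_t=\Sigma u_t$, as long as $m_{t-1}\le m_*$. For all these $t$:*

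(a) $0\le m_t-m_{t-1}\le C_Bm_{t-1}^2/t$;

(b) $|u_t-m_tp_t|\le C_B\big(m_s\sqrt{s/t}+m_t^2\big)q_t$;

(c) $\big|\Psi\big(\tfrac1{\kappa m_s}\big)-\Psi\big(\tfrac1{\kappa m_t}\big)-\log\tfrac ts\big|\le C_B$;

(d) *if $s=1$, then* $|\nabla u_t|\le C_Bm_tt^{-1/2}q_t$.

*Proof.* Put $R_r=u_r-Pu_{r-1}$. Duhamel's formula gives
$$\mathcal E_t:=u_t-m_tp_t=T_{s,t}u_s+\sum_{s<r\le t}T_{r,t}R_r.\tag{2}$$
Suppose that $|u_r|\le B'm_rq_r$ for $s\le r<t$, and that $B'^2m_*$ is small. Then $0\le R_r\le CB'^2m_{r-1}^2q_r/r$ for $s<r\le t$. So $m_r$ is nondecreasing, and Lemma 1 gives
$$|\mathcal E_t|\le C\big(Bm_s\sqrt{s/t}+B'^2m_{t-1}^2\big)q_t.$$
Thus $|u_t|\le C(B+2)m_tq_t$, with $C\ge1$ independent of $B'$. Choosing $B'=C(B+2)$ and then $m_*$ closes the induction. This proves (a) and (b). In the rest of the proof, constants may depend on $B$.

Put $\omega_r=(s/r)^{1/4}$, so that $\sum_{r>s}\omega_r/r\le C$. Since $Pu_{r-1}=u_r-R_r$,
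$$R_r=\tfrac{\sigma^2}2u_r^2+O(m_r^3q_r/r^2).\tag{3}$$
By (a), $m_t^2-m_r^2\le Cm_t^3\log(t/r)$ for $r\le t$. Together with (b), this gives
$$R_r=\tfrac{\sigma^2}2m_t^2p_r^2+O\Big(m_t^2\big[\omega_r+m_t(1+\log\tfrac tr)\big]\frac{q_r}{r}\Big).$$
Substitute this in (2) and sum against $p_t$. The factor $\sqrt{r/t}$ in Lemma 1 makes the errors summable, so
$$\Sigma(p_t\mathcal E_t)=\tfrac{\sigma^2}2m_t^2\sum_{s<r\le t}I_r+O\Big(\frac{m_t\omega_t+m_t^3}t\Big),$$
where
$$I_r=\Sigma\big(p_t\,T_{r,t}(p_r^2)\big)=\Sigma(p_{2t-r}p_r^2)-p_{2r}(0)p_{2t}(0).$$

Lemma 1 gives $|I_r|\le Cr^{-1/2}t^{-3/2}$. For a second estimate, use (1), the identity $\bar p_r^2=\frac A{2r}\bar p_{r/2}$, and comparison of a Gaussian sum with its integral:
$$I_r=\frac{A^2}{2r}\Big(\frac1{2t-r/2}-\frac1{2t}\Big)+O\Big(\frac1{r^{3/2}t}\Big)=\frac{A^2}{4t(4t-r)}+O\Big(\frac1{r^{3/2}t}\Big).$$
Using the first estimate for $r\le\sqrt{st}$ and the second for larger $r$, we get
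$$\sum_{s<r\le t}I_r=\frac{A^2}{4t}\Big(\log\frac43+O(\omega_t)\Big).$$

Now sum (3) over space, and expand $\Sigma u_t^2=m_t^2p_{2t}(0)+2m_t\Sigma(p_t\mathcal E_t)+\Sigma\mathcal E_t^2$. The result is
$$m_t-m_{t-1}=\frac1t\Big[\kappa m_t^2+b\kappa^2m_t^3+O(m_t^2\omega_t+m_t^4)\Big].\tag{4}$$
For small $m_*$, summing (4) gives $\sum_{s<r\le t}m_r^2/r\le Cm_t$.

With $\bar y_t=1/(\kappa m_t)$, (4) becomes $\bar y_{t-1}-\bar y_t=t^{-1}[1+b/\bar y_t+O(\omega_t+m_t^2)]$. Therefore
$$\Psi(\bar y_{t-1})-\Psi(\bar y_t)=t^{-1}\big[1+O(\omega_t+m_t^2)\big],$$
and summation proves (c).

Finally, for $s=1$, Duhamel's formula and Lemma 1 give
$$|\nabla u_t|\le C\Big[\frac{m_1}{\sqrt t}+\sum_{1<r\le t}\frac{m_r^2}{r\sqrt{t-r+1}}\Big]q_t.$$
Splitting the sum at $t/2$ proves (d). ∎

## 3. The change of measure

In Sections 3–6, $K$ is sufficiently large and $N$ is sufficiently large depending on $K$. Constants do not depend on $K$ or $N$, except for those written $c_K,C_K$.

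We index the branching random walk backwards, as $X_N,X_{N-1},\dots,X_1$. The initial configuration $X_N$ is deterministic and satisfies
$$|X_N|\le\sigma^2K^2N.\tag{5}$$
A subscript $t$ on an expectation means conditioning on $X_N,\dots,X_t$.

### The tilt

Define $y_1>1$ by $\Psi(y_1)=\log N+\Psi(K)$, and set
$$h_1=\frac{\mathbf 1_{\{0\}}}{\kappa y_1},\qquad e^{h_t}-1=F\big(P(e^{h_{t-1}}-1)\big),\qquad y_t=\frac1{\kappa\,\Sigma h_t}.$$
Apply Lemma 2 to $u_t=e^{h_t}-1\ge0$. By (a) and (c), the mass does not exceed $m_*$ up to time $N$. Since $h_t=u_t+O(m_t^2q_t)$, we have $y_t=1/(\kappa m_t)+O(1)$. So for $1\le t\le N$,
$$\Psi(y_t)=\Psi(K)+\log\frac Nt+O(1),\qquad h_t+\sqrt t\,|\nabla h_t|\le C\beta_t,\quad\text{where }\beta_t=\frac{q_t}{y_t}.\tag{6}$$
In particular, $y_t\ge K/2$ and $y_{t-1}=y_t+O(1)$. By (b),
$$h_N=\frac{p_N}{\kappa K}+O(K^{-2}q_N).\tag{7}$$

Let $t\ge2$. For a particle at $z$, let $Y_z$ be the sum of $h_{t-1}$ over the positions of its children, and let $\Lambda_z(\theta)=\log\mathbb Ee^{\theta Y_z}$. Then $\Lambda_z(1)=h_t(z)$ and $\Lambda_z'(0)=Ph_{t-1}(z)$. Since $0\le Y_z\le C\beta_t(z)\nu$ and $\beta_t\le2/K$,
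$$|\Lambda_z^{(j)}(\theta)|\le C\beta_t(z)^j\qquad(|\theta|\le8,\ 1\le j\le10).\tag{8}$$
Put $d_t=h_t-Ph_{t-1}$. By Taylor's formula, each of
$$d_t(z),\qquad \Lambda_z'(1)-\Lambda_z(1),\qquad \tfrac12\Lambda_z''(1)$$
equals $\frac12\Lambda_z''(0)+O(\beta_t(z)^3)$.

We have $\Lambda_z''(0)\ge\sigma^2(Ph_{t-1}(z))^2$, and half of the mass of $Ph_{t-1}$ lies within distance $C\sqrt t$ of the origin. Cauchy–Schwarz and (8) therefore give $\Sigma d_t\asymp1/(ty_t^2)$. Equivalently,
$$y_{t-1}-y_t\asymp\frac1t,\qquad \lambda_t:=1-\frac{y_t}{y_{t-1}}=\frac{\Sigma d_t}{\Sigma h_t}\asymp\frac1{ty_t}.\tag{9}$$

Fix a site $x$, which we usually omit from the notation. Write $\langle X_t,f\rangle=\sum_zX_t(z)f(z-x)$, and define
$$H_t=\langle X_t,h_t\rangle,\qquad Q_t=1+\frac{\langle X_t,q_t\rangle}{y_t^2}.$$
Then $X_1(x)=\kappa y_1H_1$, and $e^{H_t}$ is a martingale as $t$ decreases. Let $\widetilde{\mathbb P}$ have density $e^{H_1-H_N}$ with respect to $\mathbb P$.

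Under $\widetilde{\mathbb P}$, the broods of the particles of $X_t$ remain conditionally independent, and the brood of a particle at $x+z$ is tilted by $e^{Y_z}$. Note that
$$H_t\le Cy_tQ_t,\qquad \langle X_t,\beta_t^j\rangle\le Q_t\,t^{-1}(ty_t)^{2-j}\quad(j\ge2).$$
Adding cumulants over the broods, we obtain
$$\begin{aligned}\widetilde{\mathbb E}_t(H_{t-1}-H_t)&=\langle X_t,d_t\rangle+O\big(Q_t/(ty_t)\big)=O(Q_t/t),\\ \widetilde{\operatorname{Var}}_t\,H_{t-1}&=2\langle X_t,d_t\rangle+O\big(Q_t/(ty_t)\big),\\ \widetilde{\mathbb E}_t|H_{t-1}-H_t|^j&\le CQ_t^j/t\qquad(2\le j\le10).\end{aligned}\tag{10}$$
Odd $j$ follow from even $j$ by Cauchy–Schwarz.

### Local flatness

Call $t$ *regular* (at $x$) if
$$|\langle X_t,d_t\rangle-\lambda_tH_t|\le t^{-1}y_t^{-3/4}\quad\text{and}\quad\langle X_t,q_t\rangle\le y_t^2+\kappa y_t(\Sigma q_t)H_t.$$
Put
$$a_t=t^{-1}Q_t^{10}\,\mathbf 1\{t\text{ is not regular}\},\qquad M=\lfloor N/K^2\rfloor.$$
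By (6), $y_M=K+O(\log K)$.

**Lemma 3.** *Uniformly in $x$ and $2\le t\le M$,*
$$\widetilde{\mathbb E}Q_t^4\le C,\qquad \widetilde{\mathbb E}[Q_t^4a_t]\le Ct^{-1}y_t^{-10},\qquad \widetilde{\mathbb E}|H_M-H_N|\le C\log K.$$

*Proof.* Let $|\psi|\le q_t/y_t$ and $|\Sigma\psi|\le(\Sigma q_t)/y_t^2$. Start the recursion of Lemma 2 at time $t$ from $u_t=e^{h_t+\psi}-1$. Its mass is $1/(\kappa y_t)+O(y_t^{-2})$, and the hypothesis of the lemma holds with a fixed $B$.

By (c) and (6), the recursion runs up to time $N$, and $1/(\kappa m_N)=K+O(1)$. Since $\sqrt{t/N}\le1/K$, (b) and (7) give $|\log(1+u_N)-h_N|\le CK^{-2}q_N$. By the branching property and (5),
$$\widetilde{\mathbb E}e^{\langle X_t,\psi\rangle}=\exp\langle X_N,\log(1+u_N)-h_N\rangle\le C.$$
The choice $\psi=q_t/y_t^2$ bounds every moment of $Q_t$. The functions
$$\pm c\,ty_t(d_t-\lambda_th_t),\qquad c\,y_t^{-1}\big(q_t-\kappa y_t(\Sigma q_t)h_t\big)$$
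have zero sum and are admissible for small $c$. They show that $t$ is irregular with $\widetilde{\mathbb P}$-probability at most $C\exp(-cy_t^{1/4})$. This proves the first two claims.

For $f\ge0$ and any $2\le r\le N$, the bound on $Y_z$ gives
$$\widetilde{\mathbb E}_r\langle X_{r-1},f\rangle\le\mathbb E\big[\nu e^{C\nu/(rK)}\big]\langle X_r,Pf\rangle\le\Big(1+\frac C{rK}\Big)\langle X_r,Pf\rangle.$$
By iteration, Lemma 1 and (5), we get $\widetilde{\mathbb E}Q_r\le C$ for $M\le r\le N$. By (10), the expected absolute drifts and the expected conditional variances of $H$ over this interval each sum to $O(\log K)$. The last claim follows. ∎

## 4. Barrier functions

Define
$$y_*=y_1+K,\qquad \gamma=1-(2+b)\frac{\log y_*}{y_*},\qquad \tau_t=\frac1{y_t}-\frac1{y_*},$$
$$D_t=y_t\sqrt{2\tau_t},\qquad \eta_t=D_t^{-1/4},\qquad \delta_t=t^{-1}D_t^{-9/4}.$$
The barrier for $H_t$ will be $\gamma y_t$, and $D_t$ is the natural scale of the distance to it.

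The number $D_t^2$ lies between $\min(y_t,y_*-y_t)$ and twice this minimum. In particular, $K/2\le D_t^2\le2y_t$. We claim that
$$\sum_{t\le N}\delta_t\le CK^{-1/8},\qquad D_t^{-C}\le \frac{e^{\gamma y_t}}{\tau_t}\cdot\frac{t}{e^KN}\le D_t^{C}.\tag{11}$$
The first bound follows from (9). By (6), the logarithm of the middle term in the second is
$$(2+b)\Big[\log y_t-\frac{y_t}{y_*}\log y_*\Big]+O(\log D_t).$$
Since $(\log y)/y$ decreases for $y\ge e$, the bracket lies between $0$ and $\log\min(y_t,y_*-y_t)$. This proves (11).

For fixed $K$, as $N\to\infty$, we have $y_1=\log N+b\log\log N+\Psi(K)+o(1)$. Hence, for fixed $w$,
$$\kappa y_1(\gamma y_1+w)=v_N+\kappa\big(2\Psi(K)+w+o(1)\big)\log N.\tag{12}$$

Now let
$$g_0(z)=ze^{-z^2/2},\qquad g_1(z)=(1+z^2)^{-2},$$
$$g_t^+=\max\big(g_0+\eta_tg_1,\tfrac12\eta_tg_1\big),\qquad g_t^-=g_0-\eta_tg_1,$$
and define the random variables
$$\zeta_t=\frac{\gamma y_t-H_t}{D_t},\qquad \varphi_t^\pm=\frac{g_t^\pm(\zeta_t)}{\tau_t},\qquad U_t=e^{H_t}\varphi_t^+ .$$
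We have $\varphi_t^-\le\varphi_t^+\le C/\tau_t\le Cy_t^2$. The function $\log g_t^+$ has Lipschitz constant at most $C/\eta_t\le D_t/2$. Therefore
$$\log U_t\text{ is an increasing, 2-Lipschitz function of }H_t.\tag{13}$$

**Lemma 4.** *Let $2\le t\le M$ and $\rho=\varphi_{t-1}^+/\varphi_t^+$. On the event $\{\zeta_t\ge-\eta_t/4\}$:*

(i) $\widetilde{\mathbb E}_t\rho\le1+C(\delta_t+a_t)$;

(ii) $\widetilde{\mathbb E}_t\varphi_{t-1}^-\ge\varphi_t^--C(\delta_t+a_t)\varphi_t^+$;

(iii) $\widetilde{\mathbb E}_t(\rho-1)^2\le CQ_t^{10}/t$.

*Proof.* We drop the subscript $t$. Functions written without an argument are evaluated at $\zeta$. On the event considered, $H\le2y$ and $g^+=g_0+\eta g_1\ge|g_0|$.

*The increment.* Put
$$\varepsilon=1-\frac{\tau_{t-1}}{\tau}=\frac{2\lambda y}{D^2}\asymp\frac1{tD^2},\qquad \alpha=(1-\varepsilon)^{-1/2}.$$
Then
$$\zeta_{t-1}=\alpha(\zeta+\Delta),\qquad\text{where}\quad D\Delta=\lambda H-(1-\lambda)(H_{t-1}-H).$$
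By (10),
$$|\widetilde{\mathbb E}_t\Delta|\le \frac{CQ}{tD},\qquad \widetilde{\mathbb E}_t|\Delta|^j\le \frac{CQ^j}{tD^j}\quad(2\le j\le10).\tag{14}$$
Also $D_{t-1}/D=(1-\varepsilon)^{1/2}/(1-\lambda)$ and $0\le\lambda\le\varepsilon$. It follows that $|\eta_{t-1}-\eta|\le\eta\varepsilon/4$.

*Taylor expansion.* Let $g\in\{g_0,g_1\}$ and $\mathcal Ag=\alpha^2\widetilde{\mathbb E}_tg(\zeta_{t-1})-g(\zeta)$. For $1\le a\le2$, all derivatives of order at most three of $(a,z)\mapsto a^2g(az)$ are $O(g_1(z))$. Moreover $g_1(\zeta+z)\le C(1+|z|)^4g_1(\zeta)$. Taylor's formula and (14) give
$$\mathcal Ag=\varepsilon\big(g+\tfrac12\zeta g'\big)+g'\,\widetilde{\mathbb E}_t\Delta+\tfrac12g''\,\widetilde{\mathbb E}_t\Delta^2+O(Q^7\varepsilon g_1/D).\tag{15}$$
The same derivative bounds, with $g^+\ge\eta g_1/2$, give
$$|\rho-1|\le C\eta^{-1}(\varepsilon+|\Delta|)(1+|\Delta|)^4.$$
Together with (14), this proves (iii).

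*Overshoot.* Let $\mathcal O=(g_{t-1}^+-g_0-\eta_{t-1}g_1)(\zeta_{t-1})\ge0$. If $\mathcal O>0$, then $\zeta+\Delta<-\eta/3$. In that case $|\Delta|\ge\eta/12$, $|\zeta|\le3|\Delta|$ and $\mathcal O\le|\zeta_{t-1}|\le C|\Delta|$. Hence
$$\mathcal O\le C\eta^{-2}|\Delta|^3(1+|\Delta|)^4g_1,\qquad\text{and so}\qquad \widetilde{\mathbb E}_t\mathcal O\le CQ^7\eta^2\varepsilon g_1.$$

Set $\mathcal B=\eta_{t-1}\mathcal Ag_1+(\eta_{t-1}-\eta)g_1$. Then
$$\tau(\widetilde{\mathbb E}_t\varphi_{t-1}^+-\varphi^+)=\mathcal Ag_0+\mathcal B+\alpha^2\widetilde{\mathbb E}_t\mathcal O,\qquad \tau(\widetilde{\mathbb E}_t\varphi_{t-1}^--\varphi^-)=\mathcal Ag_0-\mathcal B.$$
So (i) and (ii) both follow from
$$|\mathcal Ag_0|+\mathcal B+\alpha^2\widetilde{\mathbb E}_t\mathcal O\le C(\delta_t+a_t)g^+.\tag{16}$$

*Irregular times.* By (14) and (15), the left side of (16) is at most $CQ^7g_1/(tD)\le Ca_tg^+$.

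*Regular times.* Here $Q\le C$, because $H\le2y$. By (10) and regularity,
$$D\,\widetilde{\mathbb E}_t\Delta=O(y^{-3/4}/t),\qquad D^2\,\widetilde{\operatorname{Var}}_t\Delta=2\lambda H+O(y^{-3/4}/t).$$
Now $y\ge D^2/2$ and $H/y=\gamma-\zeta D/y=1+O((1+|\zeta|)/D)$. Therefore
$$\widetilde{\mathbb E}_t\Delta=O(\eta^2\varepsilon),\qquad \widetilde{\mathbb E}_t\Delta^2=\varepsilon\big[1+O(\eta^2(1+|\zeta|))\big].$$
As $|\zeta g''|\le Cg_1$, (15) becomes
$$\mathcal Ag=\varepsilon\big(\mathcal Lg+O(\eta^2g_1)\big),\qquad\text{where}\quad \mathcal Lg=\tfrac12g''+\tfrac12zg'+g.$$
Direct calculation gives
$$\mathcal Lg_0=0,\qquad \mathcal Lg_1=(12z^2g_1-1)g_1\le C|g_0|-\tfrac12g_1.$$
The inequality holds because $\{12z^2g_1\ge\frac12\}$ is compact and does not contain $0$. The left side of (16) is therefore at most
$$\eta\varepsilon\big(C|g_0|-\tfrac14g_1+C\eta g_1\big)\le C\eta\varepsilon|g_0|\le C\delta_tg^+.\qquad∎$$

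## 5. The upper bound

**Proposition 5.** *Suppose $|X_N|\le KN$, and let $\Omega=[-K\sqrt N,K\sqrt N]^2\cap\mathbb Z^2$. Then*
$$\mathbb P\Big(\max_{x\in\Omega}X_1(x)>v_N+3\kappa K\log N\Big)\le K^Ce^{-K}.$$

*Proof.* Here $H_N(x)\le C$ for every $x$. For a unit vector $e$, put
$$J_{t,e}(x)=\sqrt t\,\big(H_t(x+e)-H_t(x)\big),\qquad S_t(x)=U_t(x)\Big(1+D_t^{-4}\sum_{|e|=1}J_{t,e}(x)^4\Big).$$
By (6), $|J_{t,e}|\le Cy_tQ_t$.

*Step 1: $S_t$ is nearly a supermartingale.* Fix $x$, $e$ and $2\le t\le M$. Define $\Gamma$ by $J_{t-1}=(1-1/t)^{1/2}(J_t+\Gamma)$.

A particle of $X_t$ at $x+z$ contributes to $H_{t-1}(x+e)-H_{t-1}(x)$ a variable $Y'$ with $|Y'|\le C\beta_t(z)\nu/\sqrt t$. Its contribution to $H_t(x+e)-H_t(x)$ is exactly $\log\widetilde{\mathbb E}_te^{Y'}$. Hence the first eight conditional cumulants of $\Gamma$ under $\widetilde{\mathbb P}$, including the mean, are $O(Q_t/t)$.

Work on $\{\zeta_t\ge-\eta_t/4\}$. Writing $\rho=1+(\rho-1)$ and using Lemma 4(iii) with Cauchy–Schwarz, we get $|\widetilde{\mathbb E}_t[\rho\Gamma^j]|\le CQ_t^9/t$ for $1\le j\le4$. Also $(D_t/D_{t-1})^4\le1+1/t$. By Lemma 4(i),
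$$D_{t-1}^{-4}\,\widetilde{\mathbb E}_t[\rho J_{t-1}^4]\le D_t^{-4}\Big(1-\frac1t\Big)\Big[(1+C\delta_t+Ca_t)J_t^4+\frac{CQ_t^9}t\big(1+|J_t|^3\big)\Big].$$

At a regular time $Q_t\le C$, and the term $-J_t^4/t$ absorbs the cubic term. The right side is then at most $(1+C\delta_t)D_t^{-4}J_t^4+C\delta_t$. At an irregular time it is at most $(1+C\delta_t)D_t^{-4}J_t^4+Cy_t^4Q_t^4a_t$. Returning to $\mathbb P$, we obtain
$$\mathbb E_tS_{t-1}\le(1+C\delta_t)S_t+Cy_t^4Q_t^4a_tU_t\qquad\text{on }\{\zeta_t\ge-\eta_t/4\}.\tag{17}$$
By Lemma 3, the last term has expectation at most $Ct^{-1}y_t^{-4}$, and these bounds have bounded sum by (9). Lemma 3 also gives $\mathbb ES_M(x)\le K^C$.

Let $\mathcal C$ be the event that $\zeta_t(x)<-\eta_t/4$ for some $x\in\Omega$ and $1\le t\le M$. Let $T$ be the largest such $t$, with $T=1$ off $\mathcal C$. This is a stopping time, since $t$ decreases. Iterating (17) for the stopped process and using (11), we get
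$$\mathbb E\sum_{x\in\Omega}S_T(x)\le K^CN.\tag{18}$$

*Step 2: one crossing makes the sum large.* For $f:\Omega\to\mathbb R$ and $1\le t\le M$,
$$\max_\Omega f^4\le\frac Ct\sum_{x\in\Omega}f(x)^4+Ct\sum_{\substack{x,x'\in\Omega\\|x-x'|=1}}|f(x)-f(x')|^4.$$
This is Morrey's embedding $W^{1,4}\subset L^\infty$, applied to the bilinear interpolation of $f$ on a square of side $\lceil\sqrt t\rceil$ containing a maximizer.

Take $f=U_t^{1/4}$. By (13),
$$|f(x+e)-f(x)|^4\le t^{-2}\big(U_t(x)+U_t(x+e)\big)J_{t,e}(x)^4.$$
Hence $\sum_\Omega S_t\ge c\,tD_t^{-4}\max_\Omega U_t$. On $\mathcal C$, (13) and (11) now give
$$\sum_{x\in\Omega}S_T(x)\ge c\,TD_T^{-4}\,\frac{\eta_T}{\tau_T}\exp\Big(\gamma y_T+\tfrac14D_T^{3/4}\Big)\ge ce^KN.$$
By (18), $\mathbb P(\mathcal C)\le K^Ce^{-K}$. Off $\mathcal C$ we have $H_1(x)\le\gamma y_1+\sqrt K$ for all $x\in\Omega$, and (12) completes the proof. ∎

## 6. The lower bound

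**Proposition 6.** *Suppose that*
$$\Big||X_N|-\tfrac{\sigma^2}4(K^2-K^{3/2})N\Big|\le N,\qquad \sum_zX_N(z)|z|\le\frac{\sqrt N}K|X_N|.\tag{19}$$
*Then* $\mathbb P\big(\max_xX_1(x)\ge v_N+\kappa K\log N\big)\ge c_K$.

*Proof.* Let $\Omega'=\{x\in\mathbb Z^2:|x|\le\sqrt M/2\}$. Let $C_0$ be a large constant, independent of $K$. For $x\in\Omega'$ and $1\le t\le M$, define
$$\Pi_t=\mathbf 1\{\varphi_r^->0\text{ for all }t\le r\le M\}\exp\Big(-C_0\sum_{t<r\le M}(\delta_r+a_r)\Big),\qquad W_t(x)=\Pi_tU_t.$$
If $\Pi_t>0$, then $g_0(\zeta_t)>\eta_tg_1(\zeta_t)$. This forces
$$c\eta_t\le\zeta_t\le C/\eta_t.\tag{20}$$
Thus $W_1(x)>0$ implies $H_1(x)\ge\gamma y_1-CK^{5/8}$. By (12), it suffices to show that $W=\sum_{x\in\Omega'}W_1(x)$ is positive with probability at least $c_K$.

*Step 1: the mean.* By (1), (7) and (19),
$$H_N(x)=\frac{A|X_N|}{\kappa KN}+O(1)=K-\sqrt K+O(1).$$
Also $\gamma y_M$, $D_M^2/2$ and $1/\tau_M$ all equal $K+O(\log K)$. By Lemma 3, $\zeta_M\in[\frac12,1]$ with $\widetilde{\mathbb P}$-probability at least $\frac12$. Hence $\widetilde{\mathbb E}[\Pi_M\varphi_M^-]\ge cK$.

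By Lemma 4(i), $\Pi_t\varphi_t^+$ is a $\widetilde{\mathbb P}$-supermartingale, so $\widetilde{\mathbb E}[\Pi_t\varphi_t^+]\le CK$. Next,
$$\Pi_{t-1}\varphi_{t-1}^-\ge\Pi_te^{-C_0(\delta_t+a_t)}\varphi_{t-1}^-,$$
because the new indicator removes only nonpositive values. Lemmas 4(ii) and 3 give
$$\widetilde{\mathbb E}[\Pi_{t-1}\varphi_{t-1}^-]\ge\widetilde{\mathbb E}[\Pi_t\varphi_t^-]-CK\delta_t-Ct^{-1}y_t^{-8}.$$
Summing and using (11), we get $\widetilde{\mathbb E}[\Pi_1\varphi_1^-]\ge cK-CK^{7/8}\ge1$. Since $\mathbb EW_t(x)=e^{H_N}\widetilde{\mathbb E}[\Pi_t\varphi_t^+]$,
$$\mathbb EW_1(x)\ge1,\qquad \mathbb EW_t(x)\le C_K\quad(1\le t\le M).\tag{21}$$

*Step 2: decorrelation.* Fix $x,x'\in\Omega'$, and use primes for quantities at $x'$. Condition on the process down to time $t\ge2$, and suppose $\Pi_t\Pi_t'>0$. The variable $\xi=U_{t-1}/U_t$ is a function of independent broods. Its mean is $\mathbb E_t\xi=\widetilde{\mathbb E}_t\rho\le1+C(\delta_t+a_t)$.

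Let $H^*$ be a conditionally independent copy of $H_{t-1}$. By (13), Jensen's inequality and (8),
$$\mathbb E_t\xi^4\le(\mathbb E_t\xi)^4\,\mathbb E_te^{8|H_{t-1}-H^*|}\le2(\mathbb E_t\xi)^4e^{CQ_t/t}.$$
Let $\xi^{(i)}$ be obtained by resampling the brood of particle $i$, located at $z$. Let $\nu,\nu^*$ be the old and new brood sizes. By (13),
$$|\xi-\xi^{(i)}|\le C\beta_t(z-x)(\nu+\nu^*)(\xi+\xi^{(i)}).$$
So, in conditional norms, $\|\xi-\xi^{(i)}\|_2\le C\beta_t(z-x)\|\xi\|_4$.

The $i$th Doob martingale increment of $\xi$ is a conditional expectation of $\xi-\xi^{(i)}$. This gives the Efron–Stein type bound
$$|\operatorname{Cov}_t(\xi,\xi')|\le\sum_i\|\xi-\xi^{(i)}\|_2\,\|\xi'-\xi'^{(i)}\|_2.$$
Put $k_t=t^{-1}e^{-|x-x'|/(2\sqrt t)}$. Every $z$ is at distance at least $|x-x'|/2$ from $x$ or from $x'$, so
$$\sum_zX_t(z)\beta_t(z-x)\beta_t(z-x')\le k_t(Q_t+Q_t').$$
Combining these estimates,
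$$\mathbb E_t[\xi\xi']\le\mathbb E_t\xi\;\mathbb E_t\xi'\,\Big(1+Ck_t(Q_t+Q_t')e^{C(Q_t+Q_t')/t}\Big)\le e^{C(\delta_t+a_t+a_t'+k_t)}.$$
For the last inequality, note that $Q_t+Q_t'\le C$ if $t$ is regular at both sites. Otherwise $(Q_t+Q_t')/t\le C(a_t+a_t')$.

The constant $C$ here does not depend on $C_0$. For $C_0$ large, therefore,
$$\mathbb E_t[W_{t-1}(x)W_{t-1}(x')]\le e^{Ck_t}\,W_t(x)W_t(x').\tag{22}$$

*Step 3: the reciprocal identity.* Let $\ell=\max(1,|x-x'|^2)\le M$. Then $\sum_{t\le\ell}k_t\le C$. By (20) and (11), we have the deterministic bound
$$W_\ell(x')\le \frac C{\tau_\ell}\exp\big(\gamma y_\ell-cD_\ell^{3/4}\big)\le C_KN\delta_\ell.$$
Iterating (22) from $\ell$ to $1$ and using (21), we get $\mathbb E[W_1(x)W_1(x')]\le C_KN\delta_\ell$.

For fixed $x$, there are $O(2^j)$ sites $x'$ with $2^j\le\ell<2^{j+1}$, and $\delta_t$ varies by a bounded factor on this range. So $\sum_{x'}\delta_\ell\le C$ by (11). Thus $\mathbb EW\ge|\Omega'|$ and $\mathbb EW^2\le C_KN|\Omega'|$.

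Let $\widehat{\mathbb P}$ have density $W/\mathbb EW$. By Jensen's inequality,
$$\mathbb P(W>0)=\mathbb EW\cdot\widehat{\mathbb E}\Big[\frac1W\Big]\ge\frac{(\mathbb EW)^2}{\mathbb EW^2}\ge\frac{|\Omega'|}{C_KN}\ge c_K.\qquad∎$$

## 7. Proof of the theorem

We apply the two propositions to $X_t=Z_{n+1-t}$, conditionally on $X_N$.

**Upper tail.** Take $N=\lceil n/2\rceil$. Then $\mathbb P(|X_N|>0)\le C/n$, and Markov's inequality gives $\mathbb P(|X_N|>KN)\le1/(KN)$.

Lalley and Shao [7, Theorem 1] show that a one-dimensional critical branching random walk ever reaches $[R,\infty)$ with probability $O(R^{-2})$. They require a third offspring moment and centred jumps with a moment of order greater than four, and they note that either order of jumping and branching is allowed. Applying this to both coordinates, some particle leaves $\Omega$ with probability at most $C/(K^2N)$.

Since $v_N\le v_n$, Proposition 5 gives
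$$\limsup_{n\to\infty}\mathbb P(V_n>v_n+3\kappa K\log n\mid G_n)\le C\big(K^{-1}+K^Ce^{-K}\big).$$
The right side tends to $0$ as $K\to\infty$.

**Unbounded support.** Fix a large $K$. Take $k=\lfloor cn/K^2\rfloor$ with $c$ small, and $N=n+1-k$, so that $X_N=Z_k$. By the theorems of Kolmogorov and Yaglom, the first condition in (19) has probability at least $c_K/n$.

Given the genealogical tree, $\sum_zZ_k(z)|z|$ has mean at most $C\sqrt k\,|Z_k|$. So the second condition in (19) holds with conditional probability at least $\frac12$. Since $N\ge n/2$, Proposition 6 gives, for large $n$,
$$\mathbb P\big(V_n\ge v_n+\kappa(K-2)\log n\big)\ge c_K/n.\tag{23}$$
As $K$ is arbitrarily large, this proves the second assertion of the theorem.

**Lower tail.** By (23) with one fixed $K$, we have $\mathbb P(V_j\ge v_j)\ge c/j$ for all large $j$. Let $\theta\in(0,\frac12)$ and $j=\lfloor\theta^2n\rfloor$. The particles of generation $n-j$ have independent families, and $V_n\ge v_j$ as soon as one family places at least $v_j$ particles on a single site. Hence
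$$\mathbb P(G_n,\,V_n<v_j)\le\mathbb P\big(0<|Z_{n-j}|<\theta n\big)+\mathbb P(G_{n-j})\,(1-c/j)^{\theta n}.$$
Using Kolmogorov and Yaglom again,
$$\limsup_{n\to\infty}\mathbb P(V_n<v_j\mid G_n)\le C\big(\theta+e^{-c/\theta}\big).$$
Finally, $v_j\ge v_n-C_\theta\log n$. Letting $\theta\to0$ completes the proof of tightness. ∎
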